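# The Fisher–KPP equation on arbitrary river networks: trichotomy, wash-out rates and fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Lou, Peng and Zhou proved a trichotomy for the logistic equation with drift on two or three half-lines meeting at a point. We prove a trichotomy on every unbounded network with finitely many edges, allowing cycles, time-periodic coefficients and general KPP growth. For steady flows we compute the wash-out threshold from a finite matrix. Away from this threshold we determine the solution up to an error that tends to zero uniformly on the whole network. During wash-out the local density is asymptotic to $A(x)t^{-\kappa}e^{-\lambda t}$, with $\kappa\in\{0,\frac12,\frac32\}$. The pair $(\lambda,\kappa)$ determines the speed, profile and logarithmic shift of the retreating front in each outlet.

## 1. Introduction

### 1.1 The model

A *network* $G$ is a connected metric graph with a finite nonempty vertex set $V$ and finitely many edges, at least one of which is a half-line. The half-lines are called *ends*. Cycles and multiple edges are allowed. Inserting a vertex in an edge does not change the problem below, so we assume that no edge joins a vertex to itself.

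An edge $e$ has a coordinate $x$, a length $\ell_e$, a cross-section $a_e>0$ and a signed water velocity $\beta_e(t)$. At a vertex $i$ of $e$, let $\partial_e$ and $b_{e,i}$ be the derivative and the velocity in the direction away from $i$. On an end, $x\ge0$ is the distance from its vertex, and we write $b_e=\beta_e$. Water is conserved:
$$\sum_{e\ni i}a_eb_{e,i}(t)=0\qquad(i\in V).\tag{1}$$
With $Lu=u_{xx}-\beta_eu_x$, we study
$$u_t=Lu+r(t,x)f(u),\qquad u\text{ continuous on }G,\qquad \sum_{e\ni i}a_e\partial_eu(t,i)=0\quad(i\in V).\tag{2}$$

Our standing assumptions are the following.

* The functions $\beta_e$ and $r>0$ are $\tau$-periodic in $t$ and smooth on each closed edge. On each end, $r=r_e(t)$. A bar denotes a time average.
* $f\in C^2([0,\infty))$, $f(0)=f(1)=0$, $f'(0)=1$, and $g(s)=f(s)/s$ is strictly decreasing.
* The initial datum $u_0\ge0$ is continuous, compactly supported and not identically zero.

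The problem is *steady* if every $\beta_e$ is constant and $r\equiv1$.

Let $G_R$ be $G$ with its ends cut at $x=R$. Let $\lambda_R$ be the principal $\tau$-periodic eigenvalue of $\partial_t-L-r$ on $G_R$, with Dirichlet conditions at the cuts. Put $\lambda=\lim_{R\to\infty}\lambda_R$.

### 1.2 Previous results

Du, Lou, Peng and Zhou [1, Theorems 1.2, 1.4, 1.6] treat the steady problem with $f(u)=u-u^2$ on stars with two or three ends. They prove locally uniform convergence to:

* $0$, if all speeds are at least $2$;
* $1$, if all upstream speeds are less than $2$;
* a steady state strictly between $0$ and $1$, otherwise.

Their Remarks 1.8–1.10 state without proof that larger stars and spreading profiles can be treated. They leave general $f$ and time-periodic environments open.

Bounded river trees are treated in [2]. Spreading speeds on unbounded graphs without drift are obtained in [3]. For discrete regular trees see [4, 5].

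For autonomous self-adjoint equations in Euclidean domains, Rossi and Tough [6] prove that solutions with compactly supported data converge to $0$ or to the minimal positive steady state, according to the sign of the principal eigenvalue. They note that their stability result relies on self-adjointness, which is unavailable here. Related local extinction criteria for branching processes appear in [7].

Front positions on the line are due to Bramson [8]; see also [9]. That a distant region can change the speed of a front is known as nonlocal pulling [10, 11]. Lam and Wu [12] found the resulting logarithmic corrections in one-dimensional shifting environments, and in growing domains with prescribed boundary data.

### 1.3 New results

Call an end a *fast inlet* if $\bar b_e\le-2\sqrt{\bar r_e}$.

**Theorem 1 (trichotomy).** There is a $\tau$-periodic solution $p$ of (2), independent of $u_0$, such that $u-p\to0$ locally uniformly as $t\to\infty$. Exactly one of the following holds.

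1. $\lambda\ge0$. Then $p\equiv0$.
2. There is no fast inlet. Then $\lambda<0$ and $p\equiv1$.
3. $\lambda<0$ and there is a fast inlet. Then $0<p<1$, and $p$ is the smallest positive $\tau$-periodic solution. It tends to $0$ along the fast inlets and to $1$ along all other ends.

The remaining theorems concern the steady problem. Define
$$k_e(z)=\sqrt{z-1+\beta_e^2/4},\qquad \beta_*=\min_{\text{ends}}|b_e|,\qquad z_\infty=1-\beta_*^2/4,$$
$$z_D=\max_{\ell_e<\infty}\big(1-\beta_e^2/4-\pi^2/\ell_e^2\big),\qquad z_0=\max(z_\infty,z_D).$$
We use the principal square root and set $\max\emptyset=-\infty$. Let $M(z)$ be the $V\times V$ matrix
$$M_{ii}=\sum_{e\ni i}a_ek_e\coth(k_e\ell_e),\qquad 
M_{ij}=-\sum_{e\text{ joining }i,j}\frac{a_ek_e\,e^{-b_{e,i}\ell_e/2}}{\sinh(k_e\ell_e)}\quad(i\ne j),$$
where $\coth(k_e\ell_e)$ means $1$ for an end. This is a Dirichlet-to-Neumann matrix, a standard device for quantum graphs. For real $z$ with $z\ge z_\infty$ and $z>z_D$, let $m(z)$ be its smallest real eigenvalue.

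**Theorem 2 (threshold).** We have
$$-\lambda=\inf\{z>z_0:m(z)>0\},\qquad -\lambda>z_D,\qquad m(-\lambda)\ge0.$$
Washing out ($p\equiv0$) occurs if and only if $\beta_*\ge2$, $z_D<0$ and $m(0)\ge0$.

Set
$$\kappa=\begin{cases}0&\text{if }-\lambda>z_\infty,\\ 1/2&\text{if }-\lambda=z_\infty\text{ and }m(z_\infty)=0,\\ 3/2&\text{if }-\lambda=z_\infty\text{ and }m(z_\infty)>0.\end{cases}$$

**Theorem 3 (wash-out rate).** If $\lambda>0$, then for every $x\in G$ there is $A(x)\in(0,\infty)$ such that
$$u(t,x)\sim A(x)\,t^{-\kappa}e^{-\lambda t}\qquad(t\to\infty).$$

For $c\ge2$, let $\Phi_c$ be the decreasing solution of $\Phi''+c\Phi'+f(\Phi)=0$ with $\Phi(-\infty)=1$, $\Phi(0)=\frac12$ and $\Phi(\infty)=0$.

**Theorem 4 (uniform asymptotics).** Fix an end and write $b=b_e$. If $b\le-2$, then $u-p\to0$ uniformly on this end. If $b>-2$, there is a constant $s$ such that the following hold, with
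$$Y(t)=(b+2)t-\tfrac32\log t+s.$$

**(a)** If $\lambda<0$, then $\sup_{x\ge0}|u(t,x)-p(x)\Phi_2(x-Y(t))|\to0$.

**(b)** If $\lambda>0$, then $b>2$ and
$$\sup_{x\ge0}\big|u(t,x)-\Phi_c(X(t)-x)\,\Phi_2(x-Y(t))\big|\to0.$$
Here $c$ and $X$ are given below, where $s'$ is a constant and $\mu=\frac b2-\sqrt{\frac{b^2}4-1-\lambda}$.

| Regime | $c$ | $X(t)$ |
|---|---|---|
| $\lambda>b-2$ | $2$ | $(b-2)t+\frac32\log t+s'$ |
| $\lambda=b-2$ | $2$ | $(b-2)t+\frac{1+\kappa}2\log t+s'$ |
| $\lambda<b-2$ | $\mu+\frac1\mu>2$ | $\frac\lambda\mu t+\frac\kappa\mu\log t+s'$ |

**(c)** If $\lambda=0$, then $\sup_{x\ge\varepsilon t}|u(t,x)-\Phi_2(x-Y(t))|\to0$ for every $\varepsilon>0$.

When $\lambda=0$, the population thus leaves every compact set, but retreats at zero speed. We do not determine its sublinear position in this case.

Theorems 1 and 2 contain the trichotomy of [1] and settle its time-periodic extension. They also show that the wash-out criterion of [1] fails in both directions on general networks (Section 4). To my knowledge, Theorems 3 and 4 are new already for the three-branch networks of [1]. The last step in the proof of Theorem 4(b) is close to the growing-domain problem of [12]. Here, however, the boundary data are produced by the nonlinear dynamics of the whole network, and Theorem 3 is needed to identify them.

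## 2. Preliminaries

We use the standard parabolic theory on networks: existence, comparison, the strong maximum principle, and local estimates up to the vertices. See [13], [2, Appendix] and [1, Section 2]. Supersolutions satisfy $\sum a_e\partial_eu\le0$ at vertices. The Dirichlet solutions $u_R$ on $G_R$ increase to $u$. In particular, $u$ can be compared with unbounded nonnegative supersolutions.

The Krein–Rutman theorem gives $\lambda_R$ and a positive eigenfunction $\varphi_R$, independent of $t$ in the steady case. By comparison, $\lambda_R$ is nonincreasing in $R$ and at least $-\max r$.

We will use two elementary facts repeatedly.

**(S)** Since $g$ decreases, sums of nonnegative supersolutions are supersolutions, as are their multiples by constants $C\ge1$. If $u$ is a solution and $0<\delta\le1$, then $\delta u$ is a subsolution.

**(O)** Comparison with $y'=(\min r)f(y)$ gives $\limsup_{t\to\infty}\sup_Gu\le1$. It also shows that a solution on $\mathbb R\times G$ or $\mathbb R\times\mathbb R$ lying between two positive constants equals $1$.

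**Lemma 1.** There is a positive $\tau$-periodic solution of $\varphi_t-L\varphi-r\varphi=\lambda\varphi$ on $G$ satisfying the vertex conditions. In the steady case it is independent of $t$.

*Proof.* Let $I,J$ be compact intervals in the interiors of edges, and let $R$ be large. The parabolic Harnack inequality and periodicity give $\max_{\mathbb R\times I}\varphi_R\le C\min_{\mathbb R\times I}\varphi_R$. Compare $\varphi_R$ over one period with a linear Dirichlet solution on a fixed $G_{R_0}$, started from a bump supported in $I$. This gives $\min_{\mathbb R\times I}\varphi_R\le C\max_{\mathbb R\times J}\varphi_R$. The constants are independent of $R$.

Normalize $\varphi_R(0,x_0)=1$ at an interior point of an edge. Then the $\varphi_R$ are uniformly bounded on each $\mathbb R\times I$. On the ball of radius $1/K$ around a vertex, $\cos Kx$ is a strict positive supersolution of the eigenvalue equation if $K$ is large. Hence $\varphi_R/\cos Kx$ attains its maximum on the boundary of that ball. The $\varphi_R$ are therefore locally bounded on $G$. A subsequence converges to a solution, which is positive by the strong maximum principle. ∎

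## 3. Proof of Theorem 1

The following lemma replaces the phase-plane analysis of [1]. It needs no symmetry of $L$ and no information about $q$ at infinity.

**Lemma 2.** If $q$ is a positive classical $\tau$-periodic supersolution of (2), possibly unbounded, then $(u-q)_+\to0$ locally uniformly.

*Proof.* Fix $\theta>1$ and put $d=r\,g(\theta q)$. Choose $R_0$ so that the support of $u_0$ lies in the interior of $G_{R_0}$. For $R>R_0$, let $w_R$ solve $w_t=Lw+dw$ on $G_R$, with Dirichlet conditions and datum $u_0$. Then
$$(\partial_t-L)(\theta q+w_R)\ge r g(q)\theta q+rg(\theta q)w_R\ge rf(\theta q+w_R).$$
Hence $u_R\le\theta q+w_R$.

Let $h$ solve the following problem on $G_{R_0}$, with zero initial and boundary data:
$$h_t-Lh-dh=rq\,\big(g(q)-g(\theta q)\big)>0.$$
Choose $C$ with $Ch(\tau,\cdot)\ge u_0$. This constant is independent of $R$.

Let $P_R$ be the period map of the linear problem on $G_R$. Suppose that $w$ solves that problem and $0\le w(0)\le Cq(0)$. Comparison gives first $w\le Cq$ on $G_R$, and then $Cq-w\ge Ch$ on $G_{R_0}$. Thus
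$$0\le w(0)\le Cq(0)\quad\Longrightarrow\quad P_Rw(0)+u_0\le Cq(0).$$
By induction, $\sum_{n\ge0}P_R^nu_0\le Cq(0)$. Comparison then gives $\sum_{n\ge0}w_R(t+n\tau)\le Cq(t)$. Letting $R\to\infty$, we obtain
$$\sum_{n\ge0}\big(u(t+n\tau,x)-\theta q(t,x)\big)_+\le Cq(t,x).$$
The terms tend to zero, locally uniformly by parabolic estimates. Now let $\theta\downarrow1$. ∎

**Convergence.** If $\lambda\ge0$, then $\delta\varphi$ is a supersolution for every $\delta>0$. Lemma 2 gives $u\to0$.

If $\lambda<0$, choose $R$ with $\lambda_R<0$. For small $\delta$, the function $\delta\varphi_R\le1$ is a subsolution on $G_R$. Let $\underline u$ solve (2) with datum $\delta\varphi_R(0,\cdot)$, extended by zero. Then $\underline u(\tau)\ge\underline u(0)$, so $\underline u(t+n\tau)$ increases to a periodic solution $p$ with $0<p\le1$.

By Lemma 2 applied to $\underline u$, this $p$ lies below every positive periodic solution. In particular it does not depend on $\delta$. Since $u(\tau)\ge\underline u(0)$ for small $\delta$, we have $\liminf(u-p)\ge0$ locally uniformly. Lemma 2 with $q=p$ gives the reverse bound.

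**Behaviour along the ends.** Fix an end, drop the index $e$, and put
$$\rho=\sqrt{\bar r},\qquad B(t)=\int_0^t(b-\bar b),\qquad Q(t)=\int_0^t(r-\bar r).$$
The functions $B$ and $Q$ are periodic. For $w=e^{Q(t)-\rho(x-B(t))}$ we compute $(\partial_t-L-r)w=\rho(-\bar b-2\rho)w$. So on a fast inlet,
$$u(t,x),\ p(t,x)\le Ce^{-\rho x}\qquad(t,x\ge0).\tag{3}$$

Next suppose that $c\ge0$ and $|c-\bar b|<2\rho$. Let $\psi(\xi)=e^{(\bar b-c)\xi/2}\sin(\pi\xi/\ell)$ on $[0,\ell]$, and $\psi=0$ elsewhere. Fix $x_0>\max|B|$ and define
$$w=\delta e^{Q(t)}\psi\big(x-x_0-B(t)-c(t-t_0)\big),\qquad t\ge t_0.\tag{4}$$
Where $w>0$,
$$(\partial_t-L-r)w=\Big(\frac{(\bar b-c)^2}4+\frac{\pi^2}{\ell^2}-\rho^2\Big)w.$$
Thus $w$ is a subsolution if $\ell$ is large and then $\delta$ is small.

If the end is not a fast inlet, we may take $c>0$. If also $p>0$, a single $\delta$ gives $w(t_0)\le p(t_0)$ for every $t_0\in\mathbb R$. Varying $t_0$ shows that $p$ has a positive lower bound on this end. By (O), every limit of translates $p(t,x+x_n)$ with $x_n\to\infty$ equals $1$. Hence $p\to1$ along the end.

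Summing (1) over the vertices gives $\sum_{\rm ends}a_e\bar b_e=0$, so some end has $\bar b\le0$. If there is no fast inlet, we may use (4) with $c=0$ on that end. Then $u$ does not tend to zero, so $\lambda<0$. Moreover $\inf p>0$, and (O) gives $p\equiv1$.

If there is a fast inlet, (3) and the strong maximum principle give $p<1$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2, and examples

From now on the problem is steady. With $\nu_n=n^2\pi^2/\ell^2$, we have
$$k\coth k\ell=\frac1\ell+\frac2\ell\sum_{n\ge1}\Big(1-\frac{\nu_n}{k^2+\nu_n}\Big),\qquad 
\frac{k}{\sinh k\ell}=\frac1\ell\prod_{n\ge1}\frac{\nu_n}{k^2+\nu_n}.\tag{5}$$
So the contributions of finite edges to $M$ are holomorphic for $\operatorname{Re}z>z_D$.

For real $z\ge z_\infty$ with $z>z_D$, the matrix $M(z)$ is irreducible and has nonpositive off-diagonal entries. By Perron–Frobenius, $m(z)$ is algebraically simple and has positive left and right eigenvectors $\mathbf l,\mathbf q$. If $m(z)>0$, then $M(z)^{-1}$ has positive entries. For $z>z_0$, (5) shows that $M'(z)$ is entrywise nonnegative with positive diagonal. Thus $m'=\mathbf l^TM'\mathbf q/\mathbf l^T\mathbf q>0$.

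For $z>z_0$ and $\mathbf h\in\mathbb R^V$, define $E_z\mathbf h$ on an edge issuing from $i$, with $b=b_{e,i}$, by
$$e^{bx/2}\,\frac{h_i\sinh k(\ell-x)+e^{-b\ell/2}h_j\sinh kx}{\sinh k\ell}\qquad\text{or}\qquad h_ie^{(b/2-k)x},$$
according as the edge leads to a vertex $j$ or is an end. This function solves $(L+1)\psi=z\psi$ on each edge, has vertex values $\mathbf h$, and is positive if $\mathbf h$ is. By (1),
$$\sum_{e\ni i}a_e\partial_eE_z\mathbf h(i)=-(M(z)\mathbf h)_i.\tag{6}$$

If $m(z)>0$, then $e^{zt}E_z\mathbf q$ is a positive supersolution of the linearized problem. Comparison with $e^{-\lambda_Rt}\varphi_R$ gives $-\lambda\le z$.

Conversely, take $\varphi$ from Lemma 1. On each closed edge, $e^{-bx/2}\varphi$ is a positive solution of $\psi''=k(-\lambda)^2\psi$. This forces $-\lambda\ge z_\infty$ and $-\lambda>z_D$. Let $z>-\lambda$. The maximum principle for $-\partial_x^2+k(z)^2$ on each edge gives $\varphi\ge E_z(\varphi|_V)$, with equality at the vertices. By (6), $M(z)\varphi|_V\ge0$. Multiplying by $\mathbf l^T$ gives $m(z)\ge0$.

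Since $m$ is strictly increasing, $m(z)>0$ for all $z>-\lambda$. This proves the formula for $\lambda$, and $m(-\lambda)\ge0$ by continuity. The wash-out criterion follows from this formula, the monotonicity of $m$ and Theorem 1. ∎

**Example 1 (stars).** For a star with any number of ends, $M=\sum a_ek_e$. Hence $\lambda=\beta_*^2/4-1$, and Theorem 1 gives the criteria of [1]. We have $\kappa=\frac12$ if all speeds are equal, and $\kappa=\frac32$ otherwise.

Suppose that the slowest branch has speed $3$. In an outlet of speed $5$, the rear front is at $\frac52t+3\log t+s'$, whereas in a uniform river of speed $5$ it is at $3t+\frac32\log t+s'$. In an outlet of speed $\frac{13}4$, it is at $\frac54t+\frac54\log t+s'$.

**Example 2 (persistence at arbitrarily high speed).** Let an inlet of cross-section $2$ split around an island into two channels of cross-section $1$, with lengths $1$ and $\ell$. Let them rejoin in an outlet of cross-section $2$. Give all four edges the same downstream speed $\beta\ge2$, and put $k=\sqrt{\beta^2/4-1}<\beta/2$.

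As $\ell\to\infty$, the diagonal of $M(0)$ stays bounded, while
$$M_{12}M_{21}\ge e^{\beta(\ell-1)/2}\,\frac{k}{\sinh k}\,\frac{k}{\sinh k\ell}\to\infty.$$
So $m(0)<0$ for large $\ell$. The population then persists, although all speeds are at least $2$ and no water recirculates.

**Example 3 (wash-out despite a slow reach).** Insert a reach of length $\ell$ and speed $\beta_0\in(0,2)$ in a river of speed $\beta>2$. By (1), we may take the cross-sections to be $1/\beta_0$ and $1/\beta$. With $k$ as above and $\omega_0=\sqrt{1-\beta_0^2/4}$,
$$m(0)=\frac k\beta-\frac{\omega_0}{\beta_0}\tan\frac{\omega_0\ell}2\qquad(\omega_0\ell<\pi).$$
Washing out occurs exactly when $\ell\le\frac2{\omega_0}\arctan\frac{k\beta_0}{\omega_0\beta}$. Just below this length, $\lambda>0$ and $\kappa=0$. Thus all three values of $\kappa$ occur.

## 5. Proof of Theorem 3

It suffices to treat vertices. Any other point can be made a vertex, and this does not change $\kappa$, which is determined by the asymptotics at the old vertices.

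**Step 1: the nonlinear term decays faster.** Put $N(s)=s-f(s)\ge0$. For $0<\theta\le1$ and bounded $s$, we have $N(s)+s|N'(s)|\le Cs^{1+\theta}$. Choose $\theta$ so small that $\varepsilon=\theta\lambda/4$ satisfies $\theta\max_{\rm ends}|b_e|\le\sqrt\varepsilon$. Define the weight
$$\omega=1\ \text{ on finite edges},\qquad \omega(x)=e^{(b_e-\sqrt\varepsilon)x/2}\ \text{ on ends}.$$

Let $u^\delta$ be the solution with datum $\delta u_0$, where $0<\delta\le1$. The supersolution of Section 4, with $z=\varepsilon-\lambda$, gives
$$u^\delta\le C\delta e^{(\varepsilon-\lambda)t}\psi,\qquad \psi=E_z\mathbf q.$$
On ends, $k_e(z)\ge\sqrt\varepsilon$. Hence $\psi+\psi^{1+\theta}\le C\omega$. Since $(1+\theta)(\lambda-\varepsilon)\ge\lambda+2\varepsilon$, we obtain
$$N(u^\delta)\le C\delta^{1+\theta}e^{-(\lambda+2\varepsilon)t}\omega.\tag{7}$$
Local Schauder estimates for the linear equation $u_t=Lu+g(u)u$ also give $|u_t|\le Ce^{(\varepsilon-\lambda)t}\psi$ for $t\ge1$.

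Let $\chi(t)$ be smooth and nondecreasing, with $\chi=0$ for $t\le1$ and $\chi=1$ for $t\ge2$. Then
$$(\partial_t-L-1)(\chi u)=S:=\chi'u-\chi N(u),\qquad |S|+|S_t|\le Ce^{-(\lambda+2\varepsilon)t}\omega.$$
The transform $\hat S(z,x)=\int_0^\infty e^{-zt}S\,dt$ is therefore holomorphic for $\operatorname{Re}z>-\lambda-2\varepsilon$, and
$$|\hat S(z,x)|\le \frac{C\omega(x)}{1+|z|}\qquad(\operatorname{Re}z\ge-\lambda-\varepsilon).\tag{8}$$

**Step 2: reduction to the vertices.** Let $W$ be the Laplace transform of $\chi u$, first for real $z>1$. On an edge issuing from $i$,
$$(-\partial_x^2+k^2)(e^{-bx/2}W)=e^{-bx/2}\hat S.$$
Multiply by $h_{e,i}=\sinh k(\ell-x)/\sinh k\ell$, or by $h_{e,i}=e^{-kx}$ on an end, and integrate by parts. There is no contribution from infinity, because $W$ and $W_x$ are bounded and $k>|b|/2$. Sum with weights $a_e$, using (1) and the vertex condition. The result is
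$$M(z)W|_V=F(z),\qquad F_i(z)=\sum_{e\ni i}a_e\int_e e^{-b_{e,i}x/2}\,h_{e,i}(z,x)\,\hat S(z,x)\,dx.\tag{9}$$

By (8), for small $\varepsilon'>0$ both $M$ and $F$ are holomorphic on
$$\Omega=\{\operatorname{Re}z>-\lambda-2\varepsilon'\}\setminus(-\infty,-\lambda].$$
Near $z=-\lambda$, they extend holomorphically in $\zeta=\sqrt{z+\lambda}$ to a full disc around $\zeta=0$. Indeed, on each end either $k=\zeta$, or $k$ is holomorphic in $z$ near $-\lambda$ with positive real part. The integrand in (9) is bounded there by $Ce^{-(\operatorname{Re}k+\sqrt\varepsilon/2)x}$.

**Step 3: there are no other singularities.** Let $\sigma=\operatorname{Re}z\ge-\lambda$ and $\operatorname{Im}z\ne0$. On ends, $\operatorname{Re}k(z)>k(\sigma)$. Together with (5), this gives
$$\operatorname{Re}M_{ii}(z)>M_{ii}(\sigma),\qquad |M_{ij}(z)|\le|M_{ij}(\sigma)|\quad(i\ne j).$$
Let $\mathbf q$ be the Perron vector at $\sigma$. Since $M(\sigma)\mathbf q\ge0$, the matrix $M(z)\operatorname{diag}(\mathbf q)$ is strictly diagonally dominant. So $M(z)$ is invertible. It is also invertible for real $z>-\lambda$, where $m(z)>0$.

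As $|\operatorname{Im}z|\to\infty$ in a vertical strip,
$$M(z)=\sqrt z\,\Big(\operatorname{diag}\big(\textstyle\sum_{e\ni i}a_e\big)+o(1)\Big).$$
Also, the zeros of $\det M$ near $\zeta=0$ are isolated. By compactness we can decrease $\varepsilon'$ so that $M^{-1}F$ is holomorphic in $\Omega$, and holomorphic in $\zeta$ for $0<|\zeta|^2<2\varepsilon'$. By (8), it is $O(|z|^{-3/2})$ at infinity in vertical strips.

Move the Laplace inversion contour from $\operatorname{Re}z=2$ to $\operatorname{Re}z=-\lambda-\varepsilon'$, with a loop around $[-\lambda-\varepsilon',-\lambda]$. The vertical parts contribute $O(e^{-(\lambda+\varepsilon')t})$. Watson's lemma applies to the loop. In the Laurent expansion of $M^{-1}F$, the terms $\zeta^{-2}$, $\zeta^{-1}$ and $-\zeta$ contribute, respectively,
$$e^{-\lambda t},\qquad \frac{e^{-\lambda t}}{\sqrt{\pi t}},\qquad \frac{e^{-\lambda t}}{2\sqrt\pi\,t^{3/2}}.\tag{10}$$
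The nonnegative even powers contribute nothing to the loop. The remaining positive powers contribute $O(t^{-5/2}e^{-\lambda t})$.

**Step 4: the leading term.** Write $M_0=M(-\lambda)$ and $F_0=F(-\lambda)$.

If $\kappa=0$, then $-\lambda>z_0$ and $m(-\lambda)=0$. We have $M=M_0+\zeta^2M_1+O(\zeta^4)$, where $M_1=M'(-\lambda)$.

If $\kappa>0$, then $M=M_0+\zeta M_1+O(\zeta^2)$. Now $M_1$ is diagonal, and its $i$th entry is the sum of $a_e$ over the ends at $i$ with $|b_e|=\beta_*$.

In both cases $M_1$ is entrywise nonnegative and nonzero. For $\kappa=0$ or $\frac12$, zero is a simple eigenvalue of $M_0$. First-order perturbation gives
$$M^{-1}F=\zeta^{2\kappa-2}\Big(\frac{\mathbf l^TF_0}{\mathbf l^TM_1\mathbf q}\,\mathbf q+O(\zeta)\Big).$$
For $\kappa=\frac32$, the matrix $M_0^{-1}$ has positive entries, and
$$M^{-1}F=M_0^{-1}F_0-\zeta\big(M_0^{-1}M_1M_0^{-1}F_0+M_0^{-1}F_1\big)+O(\zeta^2).$$
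Here $(F_1)_i=\sum a_e\int_0^\infty xe^{-b_ex/2}\hat S(-\lambda,x)\,dx$, summed over the same ends as in $M_1$.

The functions $h_{e,i}(-\lambda,\cdot)$ are positive inside their edges. So in all three cases, (9) and (10) give
$$A_i(u):=\lim_{t\to\infty}t^\kappa e^{\lambda t}u(t,i)=\int_GK_i(x)\hat S(-\lambda,x)\,dx,\tag{11}$$
where $K_i>0$ almost everywhere, $K_i\omega$ is integrable, and $K_i$ does not depend on $u_0$.

**Step 5: positivity.** By (S) and comparison, $\delta u\le u^\delta\le u$. Apply (11) to $u^\delta$ and use (7):
$$A_i(u)\ge A_i(u^\delta)\ge\delta\int_GK_i\int_1^2e^{\lambda t}\chi'u\,dt\,dx-C\delta^{1+\theta}.$$
The right side is positive for small $\delta$. ∎

## 6. Proof of Theorem 4

### 6.1 The equation on the line

Consider
$$U_t=U_{yy}+f(U).\tag{12}$$
Our assumptions give $f'\le1$ and $1-f'(s)=O(s)$, so the following results of Bramson [8] apply.

**Theorem B.** Let $U$ solve (12) on $\mathbb R$, with continuous datum $0\le U_0\le1$ and $\liminf_{y\to-\infty}U_0>0$. In each case below there is $s\in\mathbb R$ such that $U(t,n(t)+\xi)\to\Phi_c(\xi-s)$ uniformly in $\xi$.

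1. If $U_0=O(e^{-\mu y})$ at $+\infty$ for some $\mu>1$, then $c=2$ and $n(t)=y_*(t):=2t-\frac32\log t$.
2. If $U_0=Ay^{-\kappa}e^{-y}$ for large $y$, with $A>0$ and $0\le\kappa<2$, then $c=2$ and $n(t)=2t-\frac{1+\kappa}2\log t$.
3. If $U_0=Ay^{-\kappa}e^{-\mu y}$ for large $y$, with $A>0$, $\kappa\ge0$ and $0<\mu<1$, then $c=\mu+\frac1\mu$ and $n(t)=ct-\frac\kappa\mu\log t$.

Fix a solution $H$ of (12) whose datum is continuous and nonincreasing, equal to $1$ near $-\infty$ and to $0$ near $+\infty$. Write $\Lambda_\sigma(\mu)=\sigma\mu-\mu^2-1$.

**Lemma 3.** Let $0\le U_0\le1$, with $U_0=Ay^{-\kappa}e^{-\mu y}$ for large $y$, where $A,\mu>0$ and $\kappa\ge0$. If $\sigma>2\mu$ and $\Lambda_\sigma(\mu)>0$, then for each fixed $K$,
$$U(t,\sigma t+K)\sim Ae^{-\mu K}\big((\sigma-2\mu)t\big)^{-\kappa}e^{-\Lambda_\sigma(\mu)t}.$$

*Proof.* The function $\tilde U=e^{\mu y-(1+\mu^2)t}U$ is bounded by comparison. It solves
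$$\tilde U_t=\tilde U_{yy}-2\mu\tilde U_y-(1-g(U))\tilde U.$$
Let $\mathcal B$ be a standard Brownian motion, and put $\xi_s=\sigma t+K-2\mu s+\sqrt2\,\mathcal B_s$. The Feynman–Kac formula gives
$$\tilde U(t,\sigma t+K)=\mathbb E\Big[\tilde U(0,\xi_t)\exp\Big(-\int_0^t\big(1-g(U(t-s,\xi_s))\big)ds\Big)\Big].$$
The event $\max_{s\le t}|\mathcal B_s|>t^{2/3}$ has probability $o(t^{-\kappa})$. On its complement, $\tilde U(0,\xi_t)\sim A((\sigma-2\mu)t)^{-\kappa}$ uniformly.

The affine function $s\mapsto(1+\mu^2)(t-s)-\mu(\sigma t-2\mu s)$ equals $-\Lambda_\sigma(\mu)t$ at $s=0$ and $-\mu(\sigma-2\mu)t$ at $s=t$. So on the same complement, $U(t-s,\xi_s)$ is exponentially small in $t$, uniformly in $s$. The exponential factor therefore tends to $1$. ∎

**Lemma 4.** Let $D_t=[\sigma t,\infty)$ with $\sigma<2$, or $D_t=(-\infty,\sigma t]$ with $\sigma>2$. Let $v$ be a bounded solution of (12) for $t>0$, $y\in D_t$, positive up to the boundary, with $\limsup_{t\to\infty}\sup_{D_t}v\le1$. Suppose that
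$$v\le E:=Ce^{(1+\nu^2)t-\nu y}$$
for some $\nu>1$, where $\nu<\sigma/2$ if $\sigma>2$. Then there is $s\in\mathbb R$ such that $v(t,y)-\Phi_2(y-y_*(t)-s)\to0$ uniformly on $D_t\cap\{y\ge y_*(t)-R\}$, for every $R$.

*Proof.* Enlarge $C$ so that $H\le E$, and put $C_0=\max(1,\sup v)$. Fix $\mu\in(1,\nu)$. Let $Z$ solve (12) with datum $\min(1,e^{-\mu y})$, and put $Z_K(t,y)=Z(t,y+K)$. For every $K>0$ there is $T$ such that, for $t\ge T$,
$$v\le1+1/K\ \text{ on }D_t,\qquad \min(C_0,E)\le2C_0Z_K\ \text{ at }y=\sigma t.\tag{13}$$
For $\sigma<2$, the second inequality holds because $Z_K(t,\sigma t)\to1$. For $\sigma>2$, it follows from Lemma 3, since $0<\Lambda_\sigma(\mu)<\Lambda_\sigma(\nu)$.

Extend $v(T)$ continuously to $\mathbb R$, keeping $0\le v(T)\le E(T)$. Let $U$ solve (12) for $t\ge T$, with $U(T)=\min(1,v(T)+Z_K(T))$. Then $U\le\min(1,E+Z_K)$. By (S), (13) and comparison,
$$v\le(1+1/K)U+2C_0Z_K,\qquad U\le v+3C_0Z_K\qquad(t\ge T,\ y\in D_t).\tag{14}$$
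Theorem B applies to $U$ and $Z$, with shifts $s_K$ and $s_Z$ relative to $y_*$. Hence
$$\limsup_{t\to\infty}\ \sup_{\xi\ge-R}\big|v(t,y_*+\xi)-\Phi_2(\xi-s_K)\big|\le\frac1K+3C_0\Phi_2(K-R-s_Z),\tag{15}$$
where the supremum is restricted to $y_*+\xi\in D_t$.

Take a sequence $K\to\infty$ along which $s_K\to s\in[-\infty,\infty]$. By (15), $v(t,y_*+\xi)\to\Phi_2(\xi-s)$ pointwise. If $s$ is finite, (15) proves the lemma. The first inequality in (14), with $K$ fixed and $\xi$ large, excludes $s=+\infty$.

To exclude $s=-\infty$, fix $K$ so large that $\lim H(t,y_*)>2C_0\lim Z_K(t,y_*)$, and take $T$ as in (13). We have $H(T,y)\le2C_0Z_K(T,y)$ for large $|y|$. Indeed, $Z_K(T,-\infty)=1$, while at $+\infty$ the function $H(T)$ has Gaussian decay and $Z_K(T,y)$ is at least a positive multiple of $e^{-\mu y}$. On the remaining compact part of $D_T$, the function $v(T)$ is positive. So for some $C_1\ge1$, (13) and comparison give
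$$H\le C_1v+2C_0Z_K\qquad(t\ge T,\ y\in D_t).$$
Thus $\lim v(t,y_*)>0$. ∎

### 6.2 Completion of the proof

If $b\le-2$, the conclusion follows from (3) and Theorem 1. Assume from now on that $b>-2$.

**The leading front.** Apply Lemma 4 to $v(t,y)=u(t,y+bt)$, with $\sigma=-b$ and $\nu=2$. The bound $v\le E$ follows by comparison, since $u_0$ has compact support and $E(t,\sigma t)\ge C$. We obtain the constant in $Y$ and, for every $R$,
$$\sup_{x\ge Y(t)-R}|u(t,x)-\Phi_2(x-Y(t))|\to0.\tag{16}$$

**The region behind it.** Let $X(t)\ge0$ be a smooth curve with bounded derivative, defined for large $t$. Suppose that $Y-X\to\infty$ and $\liminf u(t,X(t))>0$. By (16) and comparison with a small constant, $u$ has a positive lower bound on $\{t\ge T,\ X(t)\le x\le Y(t)\}$ for large $T$. Taking limits of translates and using (O), we get
$$u(t_n,x_n)\to1\quad\text{whenever }t_n,\ \ x_n-X(t_n),\ \ Y(t_n)-x_n\to\infty.\tag{17}$$

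**Proof of (a).** Take $X\equiv0$. Any sequence $(t_n,x_n)$ with $t_n\to\infty$ has a subsequence on which $x_n$ is bounded, or $x_n-Y(t_n)$ is bounded below, or (17) applies. Use Theorem 1, (16) or (17), respectively, together with $p(\infty)=1$.

**Proof of (b).** Theorem 2 gives $0<\lambda\le b^2/4-1$, so $b>2$. Put $v(t,y)=u(t,bt-y)$ for $y\le bt$. This function solves (12), and Theorem 3 gives
$$v(t,bt)\sim A_0t^{-\kappa}e^{-\lambda t},\qquad A_0>0.\tag{18}$$
Note that $\Lambda_b$ increases on $[0,b/2]$, with $\Lambda_b(0)=-1$ and $\Lambda_b(1)=b-2$.

Suppose first that $\lambda>b-2$. Choose $\nu\in(1,b/2)$ with $\Lambda_b(\nu)\le\lambda$. By (18) and comparison, $v\le Ce^{(1+\nu^2)t-\nu y}$. So Lemma 4 applies with $\sigma=b$.

Suppose next that $\lambda\le b-2$. The number $\mu$ in the theorem then satisfies $\Lambda_b(\mu)=\lambda$ and $0<\mu\le1$, with $\mu=1$ exactly when $\lambda=b-2$. Let $U$ be as in case 2 or 3 of Theorem B, with these $\mu$ and $\kappa$ and with $A=A_0(b-2\mu)^\kappa$. By Lemma 3, $U(t,bt)/v(t,bt)\to1$.

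Given $\varepsilon>0$, choose $T$ such that this ratio lies between $(1+\varepsilon)^{-1}$ and $1+\varepsilon$ for $t\ge T$. The function $H(T)$ has a positive lower bound on $(-\infty,bT]$. By (S) and comparison, there is $C\ge1$ with
$$v\le(1+\varepsilon)U+CH,\qquad U\le(1+\varepsilon)v+CH\qquad(t\ge T,\ y\le bt).$$
The front of $U$ satisfies $n(t)-y_*(t)\to\infty$. When $\mu=1$, this uses $\kappa\le\frac32<2$. Thus $H\to0$ uniformly for $y\ge n(t)-R$. Since $\varepsilon$ is arbitrary, $v-U\to0$ uniformly for $n(t)-R\le y\le bt$.

Now return to $x=bt-y$, noting that $b-\mu-1/\mu=\lambda/\mu$. In all three regimes we have shown that, for every $R$,
$$\sup_{0\le x\le X(t)+R}|u(t,x)-\Phi_c(X(t)-x)|\to0,$$
with $c$ and $X$ as in the table. Together with (16) and (17), this proves (b).

**Proof of (c).** Here $b\ge2$. By (16) and (17), it suffices to find straight lines $x=X(t)$ of arbitrarily small positive slope along which $\liminf u>0$. For $b=2$, the subsolution (4) provides them.

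For $b>2$, let $0<\gamma<b-2$ and choose $R$ with $\lambda_R<\gamma$. For small $\delta$, the function $\delta e^{-\gamma t}\varphi_R$ is a subsolution on $G_R$. With $v$ as in (b), it follows that $v(t,bt)\ge\delta'e^{-\gamma t}$ for $t\ge1$ and some $\delta'>0$.

Choose $\mu\in(0,1)$ with $\Lambda_b(\mu)=\gamma$, and let $U$ have datum $\min(1,e^{-\mu y})$. Then $U(t,bt)\le e^{-\gamma t}$, so comparison gives $U\le Cv+CH$ for $t\ge1$ and $y\le bt$. Along $y=(\mu+1/\mu)t$, Theorem B shows that $U$ has a positive limit and that $H\to0$. Hence $\liminf u(t,\gamma t/\mu)>0$. Since $b\mu>1$, the slope $\gamma/\mu$ is less than $b\gamma$, which is arbitrarily small. ∎

## References

1. Y. Du, B. Lou, R. Peng, M. Zhou, *The Fisher-KPP equation over simple graphs: varied persistence states in river networks*, J. Math. Biol. 80 (2020); arXiv:1809.06961.
2. Y. Jin, R. Peng, J. Shi, *Population dynamics in river networks*, J. Nonlinear Sci. 29 (2019); arXiv:1904.07395.
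3. H. Shemtaga, W. Shen, S. Sukhtaiev, *Front propagation dynamics in Fisher KPP equations on unbounded metric graphs*, preprint (2025).
4. E. Álvarez, M. Murillo-Arcila, R. Ponce, J. C. Pozo, *Logarithmic Bramson correction for Fisher–KPP equations on homogeneous trees*, arXiv:2609.33805.
5. Y. Hu, *Periodic Fisher-KPP equations on a regular tree*, arXiv:2611.01842.
6. L. Rossi, O. Tough, *Sharp dimension threshold for unique FKPP steady states and BBM recurrence*, arXiv:2610.17121.
7. J. Engländer, A. E. Kyprianou, *Local extinction versus local exponential growth for spatial branching processes*, Ann. Probab. 32 (2004).
8. M. Bramson, *Convergence of solutions of the Kolmogorov equation to travelling waves*, Mem. Amer. Math. Soc. 44 (1983), no. 285.
9. M. Alfaro, T. Giletti, D. Xiao, *The Bramson correction in the Fisher-KPP equation: from delay to advance*, arXiv:2410.07715.
10. M. Holzer, A. Scheel, *Accelerated fronts in a two-stage invasion process*, SIAM J. Math. Anal. 46 (2014).
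11. L. Girardin, K.-Y. Lam, *Invasion of open space by two competitors: spreading properties of monostable two-species competition-diffusion systems*, Proc. Lond. Math. Soc. 119 (2019).
12. K.-Y. Lam, C.-H. Wu, *On the logarithmic correction of transition fronts in shifting environments*, arXiv:2509.11521.
13. J. von Below, *Classical solvability of linear parabolic equations on networks*, J. Differential Equations 72 (1988).
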